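\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\HAM}{\mathsf{Ham}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\dd}{\mathinner{.\,.}}

\title{The Streaming $k$-Mismatch Problem:\\ A Short Proof of the Tradeoff between Space and Total Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golan, Kociumaka, Kopelowitz, and Porat [CPM 2020] showed that, for every $k\le s\le m$, the streaming $k$-mismatch problem can be solved in $\Ot(s)$ space, $\Ot(\sqrt k)$ worst-case time per character, and $\Ot\big(n+\min\big(\frac{nk^2}{m},\frac{nk}{\sqrt s},\frac{\sigma nm}{s}\big)\big)$ total time. Here $m$ is the pattern length, $n$ is the text length, and $\sigma$ is the alphabet size.

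We give a short proof of the full theorem. Apart from elementary data structures, the only algorithms it imports are the FFT and streaming \emph{exact} pattern matching. The main new step is a polynomial identity that recovers the mismatches of an occurrence from a single earlier occurrence of a shorter prefix, by one long division. It replaces multi-stream dictionary matching and the machinery built around it. For periodic patterns, one convolution algorithm replaces three, and the three time bounds are read off one sum.
\end{abstract}

\section{Introduction}

The Hamming distance $\HAM(X,Y)$ of two strings of equal length counts the positions at which they differ. In the \emph{$k$-mismatch problem}, we are given a pattern $P$ of length $m$ and a text $T$ of length $n$ over an alphabet $\Sigma$ of size $\sigma$. For each length-$m$ window of $T$, we must output its distance to $P$ or, if that distance exceeds $k$, say so. Offline, this takes $\Ot(\sigma n)$ time~\cite{FP74} or $\Ot(n+nk/\sqrt m)$ time~\cite{GU18,CGKKP20}. For large $k$, the latter bound was recently improved using fast matrix multiplication~\cite{FJPU26}.

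\paragraph{The streaming model.}
A streaming algorithm reads $T$ once, in little space, and answers for each window before reading the next character. Porat and Porat~\cite{PP09} gave the first such algorithm. After further progress~\cite{CFPSS16,GKP18}, Clifford, Kociumaka, and Porat~\cite{CKP19} obtained $\Ot(k)$ space and $\Ot(\sqrt k)$ time per character. Golan, Kociumaka, Kopelowitz, and Porat~\cite{GKKP20} then showed that extra space reduces the total time.

\paragraph{The existing proof.}
The proof in~\cite{GKKP20}, which is the only one we know of, has two cases. For approximately periodic patterns, it develops an offline, a batched, and an online convolution algorithm, and joins the last two by splitting the pattern. It also maintains a compressed representation of a maximal almost periodic fragment of the text. For the other patterns, it invokes the multi-stream dictionary matching theorem of~\cite{GKP18}. On top of that theorem it uses approximate Hamming distances~\cite{Kar93} made online by~\cite{CEPP11}, isolation lemmas from~\cite{CFPSS16}, and the Chinese remaindering technique of~\cite{PP09}. The other known route to $\Ot(k)$ space~\cite{CKP19} needs an intricate encoding of overlapping occurrences, based on greatest common divisors of approximate periods. Recent work still uses both~\cite{GKP18} and~\cite{CKP19} as black boxes~\cite{Uzn26}.

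\begin{question}\label{que}
Can the tradeoff be derived directly from the FFT and exact pattern matching?
\end{question}

\paragraph{Our results.}
We answer Question~\ref{que} with a new proof of the main theorem of~\cite{GKKP20}.

\begin{theorem}\label{thm:main}
For every integer $s$ with $k\le s\le m$, the $k$-mismatch problem has a randomized streaming algorithm with $\Ot(s)$ space, $\Ot(\sqrt k)$ worst-case time per character, and
\[\Ot\Big(n+\min\Big(\frac{nk^2}{m},\frac{nk}{\sqrt s},\frac{\sigma nm}{s}\Big)\Big)\]
total time. With high probability, all of its answers are correct.
\end{theorem}

The central new ingredient is Lemma~\ref{lem:division}, which makes both dictionary matching and the encoding of occurrences unnecessary. The other ingredients adapt known techniques. We credit them as they appear and prove everything we need about them, except for Fact~\ref{fct:tools} below.

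\section{Algorithmic Overview and Organization}

We use a word RAM with $\Theta(\log n)$-bit words. Letters are integers that fit in a word, $1\le k\le s\le m\le n$, and $\Ot$ hides factors polylogarithmic in $n$. \emph{High probability} means at least $1-n^{-C}$, for any desired constant $C$. As in~\cite{GKKP20}, the pattern is preprocessed offline and the bounds concern the processing of the text; all data kept about the pattern counts as space. We abbreviate
\[\tau=1+\min\Big(\frac{k^2}{m},\frac{k}{\sqrt s},\frac{\sigma m}{s}\Big),\]
so the desired total time is $\Ot(n\tau)$.

Strings are indexed from $0$. We write $X[i\dd j)=X[i]\cdots X[j-1]$ and $P_\ell=P[0\dd\ell)$, and $\circ$ denotes concatenation. A position $x$ is a \emph{$k$-occurrence} of $X$ if $\HAM(X,T[x\dd x+|X|))\le k$. An integer $\rho\ge1$ is a \emph{$d$-period} of $X$ if $X[i]\ne X[i-\rho]$ for at most $d$ indices $i\in[\rho\dd|X|)$. For a polynomial $F$ in the variable $z$, let $F[i]$ be the coefficient of $z^i$ and $\|F\|$ the number of nonzero terms. Let $F|_I$ be the sum of the terms with exponents in $I$.

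\begin{observation}\label{obs:period}
\textup{(a)} If $\HAM(X,Y)\le k$, then every $d$-period of $X$ is a $(d+2k)$-period of $Y$.
\textup{(b)} If $y<x$ are $k$-occurrences of $X$, then $x-y$ is a $2k$-period of $X$.
\end{observation}
\begin{proof}
(a) A substitution affects at most two comparisons. (b) The two occurrences align $X[i]$ and $X[i-(x-y)]$ with the same text character. If these letters differ, one of them is mismatched.
\end{proof}

\begin{fact}\label{fct:tools}
\textup{(a) (FFT.)} Two polynomials of degree $O(\ell)$ with coefficients in $\{-1,0,1\}$ can be multiplied in $\Ot(\ell)$ time and space.

\textup{(b) (Exact matching~\cite{PP09,BG14}.)} For a preprocessed pattern and a text, both of length at most $n$, a streaming algorithm can report each exact occurrence when its last character arrives. It uses $\Ot(1)$ space and $\Ot(1)$ time per character, and is correct with high probability.
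\end{fact}

\subsection{Overview}
We keep the usual case distinction~\cite{CFPSS16,CKP19,GKKP20}: $P$ is \emph{periodic} if it has a $19k$-period $\rho\le k$, and \emph{aperiodic} otherwise.

\paragraph{The periodic case.}
As observed in~\cite{CKP19}, multiplication by $1-z^\rho$ makes the indicator polynomials of an almost periodic string sparse. The distances then follow from a sum of products of sparse polynomials, which Section~\ref{sec:conv} computes online. Section~\ref{sec:periodic} handles an arbitrary text by starting a fresh instance after every $\Theta(k)$ violations of the period.

\paragraph{The aperiodic case.}
As in~\cite{PP09,BG14,CKP19}, Section~\ref{sec:aperiodic} considers prefixes of $P$ of doubling lengths. The mismatches at a position $x$ could be decoded from a sketch of the text starting at $x$, but there are too many such positions to store a sketch for each. We store one only for the \emph{first} candidate $y$ in each block of positions. This leaves an unknown gap $W=T[y\dd x)$. However, $W$ almost commutes with a fixed prefix of $P$, and this lets us cancel $W$ up to $O(k)$ terms.

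\section{The Online Convolution Summation Problem}\label{sec:conv}

Call a family of polynomials $(f_c)_{c\in\Sigma}$ \emph{sparse} if it has $O(k)$ terms in total, all with coefficients $\pm1$, and at most two of these terms share any one exponent. The next lemma combines the geometric partition used in online multiplication~\cite{FS74,CEPP11} with the length-$s$ batches of~\cite{GKKP20}. Choosing between brute force and the FFT for each letter goes back to Abrahamson~\cite{Abr87}; see also~\cite{CKP19,CGKKP20}.

\begin{lemma}\label{lem:conv}
Let $(f_c)$ and $(g_c)$ be sparse families, where the $g_c$ are known in advance and have degree less than $2m$. Let $h=\sum_c f_cg_c$. There is a deterministic algorithm that, in step $i=0,1,\ldots$, receives the terms of $(f_c)$ with exponent $i$ and outputs $h[i]$. It uses $\Ot(s)$ space and $\Ot(\sqrt k)$ time per step. For every $N\ge m/2$, the first $N$ steps take $\Ot(N\tau)$ time.
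\end{lemma}
\begin{proof}
Round $s$ up to a power of two. Cover $[0\dd2m)$ by the disjoint intervals $[2\ell-2\dd4\ell-2)$ for $\ell=1,2,4,\ldots,s/2$, followed by consecutive intervals of length $2s$. An interval $J$ of length $2\ell$ has \emph{level} $\ell$ and satisfies $\min J\ge2\ell-2$. There are $\Ot(m/s)$ intervals.

For each level $\ell$ and each block $B=[b\ell\dd(b+1)\ell)$, one \emph{job} computes the coefficients with exponents in $B$ of
\[\sum_{J\text{ of level }\ell}\ \sum_{c}\ f_c|_{B-J}\cdot g_c|_J,\qquad\text{where }B-J=\{i-j: i\in B,\ j\in J\}.\]
Restricting $f_c$ to $B-J$ does not affect these coefficients, so $h[i]$ is the sum of one job result per level. Since $\max(B-J)\le(b-1)\ell+1$, the job can be spread over the $\ell$ steps $(b-1)\ell+1,\ldots,b\ell$, and its results are ready in time. A job that would start before step $0$ has result zero and is skipped.

We keep the received terms in a search tree ordered by letter and then by exponent. A job goes through a precomputed list of the pairs $(J,c)$ of its level with $g_c|_J\ne0$. For each pair, let $\alpha=\|f_c|_{B-J}\|$ and $\beta=\|g_c|_J\|$. The job multiplies the two factors term by term if $\alpha\beta\le\ell$. Otherwise it uses the FFT, as both factors are supported on intervals of length $O(\ell)$.

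Within one job,
\begin{equation}\label{eq:size}
\sum(\alpha+\beta)=O(\min(k,\ell)).
\end{equation}
Indeed, the sum is $O(k)$ because each exponent lies in at most two of the sets $B-J$. This settles $\ell=s\ge k$. For $\ell<s$ there is only one interval $J$, and each exponent carries at most two terms of each family, so the sum is also $O(\ell)$. Hence the job takes time
\begin{equation}\label{eq:job}
\Ot\Big(\ell+\sum\min(\alpha\beta,\ell)\Big).
\end{equation}

\emph{Space and time per step.} We store $O(k)$ terms and, for each level, one running job and one finished result. This is $\Ot(s)$ space. We have $\min(\alpha\beta,\ell)\le(\alpha+\beta)\sqrt\ell$ and $\min(k,\ell)\le\sqrt{k\ell}$. By~\eqref{eq:size} and~\eqref{eq:job}, a job takes $\Ot(\ell\sqrt k)$ time, so it suffices to run it for $\Ot(\sqrt k)$ time per step until it finishes.

\emph{Total time.} The first $N$ steps start $O(N/\ell)$ jobs of level $\ell$, so the leading summands $\ell$ in~\eqref{eq:job} add up to $\Ot(N)$. Now fix a letter $c$. A term of $f_c$ with exponent $i$ is paired with a term of $g_c|_J$ only if $B$ intersects $i+J$, which holds for at most three blocks. Thus the products $\alpha\beta$ for $c$ add up to at most $3\|f_c\|\|g_c\|$. On the other hand, the minima for $c$ add up to $O(N)$ for each interval $J$, and hence to $\Ot(Nm/s)$ overall. The total time is therefore
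\[\Ot\Big(N+\sum_c\min\Big(\|f_c\|\|g_c\|,\frac{Nm}{s}\Big)\Big).\]
Bound each minimum by its first argument, by the geometric mean of its arguments, or by its second argument. The sum is then $O(k^2)$, $O(k\sqrt{Nm/s})$, or $O(\sigma Nm/s)$, respectively. Since $m\le2N$, the first two bounds are $O(Nk^2/m)$ and $O(Nk/\sqrt s)$.
\end{proof}

\section{Periodic Pattern and Arbitrary Text}\label{sec:periodic}

The recurrence below is from~\cite{CKP19}. Restricting attention to almost periodic parts of the text follows~\cite{CFPSS16}, and catching up at double speed is also used in~\cite{GKKP20}. Here the parts are selected with just a counter.

\begin{lemma}\label{lem:periodic}
If $P$ has a $d$-period $\rho\le k$ with $d=O(k)$, then a deterministic algorithm achieves the bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Call $i\ge\rho$ a \emph{break} if $T[i]\ne T[i-\rho]$. A buffer of the last $\rho$ characters suffices to detect breaks.

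\emph{A fragment with few breaks.} Let $X$ be a fragment of $T$ with $O(k)$ breaks, and set
\[\phi_c=\sum_{i:\,X[i]=c}z^i,\qquad \psi_c=\sum_{j:\,P[j]=c}z^{m-1-j},\qquad H=\sum_c\phi_c\psi_c.\]
For $m-1\le i<|X|$, the window of $X$ ending at $i$ is at distance $m-H[i]$ from $P$. Let $g_c=(1-z^\rho)\psi_c$ and $f_c=((1-z^\rho)\phi_c)|_{[0\dd|X|)}$. Both families are sparse, because equal letters at distance $\rho$ cancel. The terms of $(f_c)$ with exponent $i$ are known when $X[i]$ arrives. Moreover, $h=\sum_cf_cg_c$ agrees with $(1-z^\rho)^2H$ below degree $|X|$, so
\[H[i]=h[i]+2H[i-\rho]-H[i-2\rho]\qquad\text{for }0\le i<|X|.\]
With a buffer of the last $2\rho$ values of $H$, step $i$ of Lemma~\ref{lem:conv} thus yields $H[i]$.

We run this procedure lazily. During the first $\lfloor m/2\rfloor$ characters of $X$, we only queue the terms of $(f_c)$, which takes $O(k)$ space. Afterwards, we perform two steps per character until we have caught up, and then one step per character. We catch up by the $m$th character, so every window of $X$ is answered on time. No step is performed if $|X|\le m/2$. Hence the total time is $\Ot(|X|\tau)$, \emph{whatever the length of $X$}.

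\emph{An arbitrary text.} Let $D=d+3k$, and cut $T$ into \emph{segments} immediately after every $D$th break. At the start of each segment, launch the procedure above, with $X$ consisting of this segment and the next one, if any. An instance starts with empty data structures and reuses the memory of a terminated one. At most two instances are active at a time, so the space is $\Ot(s)$ and the time per character is $\Ot(\sqrt k)$. The lengths $|X|$ add up to at most $2n$, so the total time is $\Ot(n\tau)$.

By Observation~\ref{obs:period}(a), a window within distance $k$ of $P$ contains at most $(d+2k)+\rho\le D$ breaks. A window meeting three segments contains more than $D$ breaks: those of the middle segment and the one that ends the first. Thus, every window within distance $k$ is answered by some instance. For a window that no instance answers, we report a distance greater than $k$.
\end{proof}

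\section{Aperiodic Pattern and Arbitrary Text}\label{sec:aperiodic}

Let $K=8k$. We first allow a \emph{delay} of $2k$: the answer for the window ending at $i$ is due only once $T[i+2k]$ has been processed. Section~\ref{sec:nodelay} removes the delay.

\subsection{Aperiodic Pattern -- with Delay}

\begin{lemma}\label{lem:delay}
If $m\ge2k$ and $P$ has no $2K$-period $\rho\le k$, then the $k$-mismatch problem can be solved with delay $2k$, in $\Ot(k)$ space and $\Ot(1)$ worst-case time per character, with high probability.
\end{lemma}

The proof uses a filter and a sketch, both based on random primes. By Chebyshev's bounds, there is a multiple $Q=\Ot(k)$ of $k$ such that $[Q\dd2Q]$ contains at least $28K\log_2(2m)$ primes. A \emph{random prime} is drawn uniformly from these. A positive integer below $2m$ has at most $\log_2(2m)$ prime divisors. Hence, for every $i\in[0\dd2m)$ and every $M\subseteq[0\dd2m)$ with $|M|\le7K$,
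\begin{equation}\label{eq:prime}
\Pr_p\big[\,p\text{ divides }i-j\text{ for some }j\in M\setminus\{i\}\,\big]\le\tfrac14.
\end{equation}
Let $\lambda=\Theta(\log n)$ be an integer, with a sufficiently large constant factor.

\subsubsection{Filtering}

We use a constant-factor version of the sampling method of Chan et al.~\cite{CGKKP20}. Draw $\lambda Q/k=\Ot(1)$ independent \emph{tests} $(p,r)$, where $p$ is a random prime and $r$ is uniform in $[0\dd p)$. A test \emph{rejects} $(x,\ell)$ if $T[x+i]\ne P[i]$ for some $i\in[0\dd\ell)$ with $i\equiv r\pmod p$. A position $x\in[0\dd n-\ell]$ is an \emph{$\ell$-candidate} if at most $2\lambda$ tests reject $(x,\ell)$. The same tests serve all lengths, so an $L$-candidate is an $\ell$-candidate for every $\ell\le L$.

\begin{lemma}\label{lem:filter}
Fix $\ell\le m$. With high probability, every $k$-occurrence of $P_\ell$ is an $\ell$-candidate, and every $\ell$-candidate is a $K$-occurrence of $P_\ell$. Using $\Ot(k)$ space and $\Ot(1)$ time per character, we can decide with high probability whether $x$ is an $\ell$-candidate when $T[x+\ell-1]$ arrives.
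\end{lemma}
\begin{proof}
If there are at most $k$ mismatches, a test rejects with probability at most $k/Q$. If there are more than $K$, fix $K$ of them. By~\eqref{eq:prime}, they occupy at least $\frac34K=6k$ residues modulo $p$ in expectation, so a test rejects with probability at least $3k/Q$. The expected numbers of rejections are thus at most $\lambda$ and at least $3\lambda$, respectively. Chernoff bounds and a union bound over $x$ give the first claim.

A test with $r\ge\ell$ never rejects. For every other test, use Fact~\ref{fct:tools}(b) to search for $P_\ell[r]P_\ell[r+p]\cdots$ in each of the $p$ streams $T[a]T[a+p]\cdots$, where $a\in[0\dd p)$. This takes $\Ot(p)$ space, and each character is passed to one matcher. When $T[x+\ell-1]$ arrives, the test rejects $(x,\ell)$ exactly if the latest answer for stream $(x+r)\bmod p$ is negative.
\end{proof}

\subsubsection{Sketching}

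The following sketch is standard in sparse polynomial interpolation; see, e.g.,~\cite{AGR14,Hua20}. Draw $\lambda$ random primes, independently of each other and of the tests. For an integer polynomial $F$, the sketch $\sk(F)$ stores, for each drawn prime $p$ and each residue $r$ modulo $p$, the pair
\[(u,v)=\Big(\sum_{i\equiv r}F[i],\ \sum_{i\equiv r}iF[i]\Big).\]
All our degrees and coefficients are polynomially bounded in $n$, so a sketch takes $\Ot(k)$ space. Adding one term to $F$ costs $\Ot(1)$ time. Sketches can be added or subtracted in $\Ot(k)$ time. Multiplying $F$ by $z^a$, for positive or negative $a$, also costs $\Ot(k)$: the pair $(u,v)$ at residue $r$ becomes the pair $(u,v+au)$ at residue $r+a$.

\begin{lemma}\label{lem:sketch}
Fix $F$ with $\|F\|\le7K$ and $\deg F<2m$. With high probability, the terms of $F$ can be recovered from $\sk(F)$ in $\Ot(k)$ time.
\end{lemma}
\begin{proof}
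The pair $(u,v)$ at residue $r$ modulo $p$ \emph{votes} for $uz^i$ if $u\ne0$ and $i=v/u$ is an integer in $[0\dd2m)$ congruent to $r$. Output the terms with more than $\lambda/2$ votes.

Fix $i\in[0\dd2m)$. Each drawn prime casts at most one vote with exponent $i$. By~\eqref{eq:prime} and a Chernoff bound, with high probability more than half of the primes separate $i$ from all other exponents of $F$. Each such prime votes for $F[i]z^i$ if $F[i]\ne0$, and casts no vote with exponent $i$ otherwise. A union bound over $i$ completes the proof.
\end{proof}

\subsubsection{Exact Computation}

From now on, we identify a string $X$ with the polynomial $\sum_iX[i]z^i$. Then $X\circ Y=X+z^{|X|}Y$, and $\HAM(X,Y)=\|X-Y\|$ when $|X|=|Y|$.

If a string has exact periods $\pi$ and $\delta$ whose sum is at most its length, then its prefixes of lengths $\pi$ and $\delta$ commute; this is classical, cf.~\cite{LS62}. The next lemma turns an approximate version of this fact into a way of finding mismatches.

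\begin{lemma}\label{lem:division}
Let $1\le\ell\le L\le m$, and let $\pi\le\ell$ be the smallest $2K$-period of $P_\ell$. Let $y$ be a $K$-occurrence of $P_\ell$, and let $x=y+\delta$ be a $K$-occurrence of $P_L$, where $0\le\delta\le\ell/2$. Define
\begin{equation}\label{eq:G}
G=(1-z^\pi)\big(T[y\dd x+L)-z^\delta P_L\big)-(1-z^\delta)P_\pi.
\end{equation}
Then $\|G\|\le7K$ and $\deg G<2m$. Moreover, dividing $G$ by $z^\delta(1-z^\pi)$ with remainder gives the quotient $E=T[x\dd x+L)-P_L$.
\end{lemma}
\begin{proof}
Let $W=T[y\dd x)$. Since $T[y\dd x+L)-z^\delta P_L=W+z^\delta E$, we have
\[G=z^\delta(1-z^\pi)E+R,\qquad\text{where }R=(W+z^\delta P_\pi)-(P_\pi+z^\pi W)=W\circ P_\pi-P_\pi\circ W.\]
As $\deg R<\delta+\pi$, the quotient is $E$ and the remainder is $R$.

If $\delta=0$, then $R=0$. Otherwise, $\delta$ is a $2K$-period of $P_\ell$ by Observation~\ref{obs:period}(b), so $\pi\le\delta$. In both cases $\delta+\pi\le\ell$, and hence $\deg G<\ell+L\le2m$. For $\delta>0$, write $\approx_t$ for Hamming distance at most $t$. Then
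\[W\circ P_\pi\ \approx_K\ T[y\dd x+\pi)\ \approx_K\ P_{\pi+\delta}\ \approx_{2K}\ P_\pi\circ P_\delta\ \approx_K\ P_\pi\circ W.\]
The four steps use, in order, the occurrence at $x$, the occurrence at $y$, the $2K$-period $\pi$, and the occurrence at $y$ again. Thus $\|R\|\le5K$, and $\|G\|\le2\|E\|+\|R\|\le7K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delay}]
Let $\ell_0=2k$ and $\ell_{j+1}=\min(2\ell_j,m)$, stopping at the first $\ell_q=m$. Run the filter of Lemma~\ref{lem:filter} for each of these $O(\log m)$ lengths, and condition on its success.

At \emph{level} $j$, split the text positions into blocks, of length $\ell_j/2$ if $j<q$ and of length $k$ if $j=q$. The first $\ell_j$-candidate in a block is its \emph{leader}. By Observation~\ref{obs:period}(b) and the assumption on $P$, any two $m$-candidates are more than $k$ apart. Every $k$-occurrence of $P$ is therefore a leader at level $q$.

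\emph{The algorithm.} In preprocessing, store $P_{2k}$ explicitly. For each $\ell=\ell_j$, also store the smallest $2K$-period $\pi$ of $P_\ell$ and the sketches $\sk(P_\ell)$ and $\sk(P_\pi)$. While reading $T$, maintain its last $2k$ characters and the sketch of the entire prefix read so far. For each of the three latest leaders $y$ at each level, keep $y$ and $\sk(T[0\dd y))$.

Suppose that the arrival of $T[x+L-1]$ reveals a leader $x$ at level $j$, where $L=\ell_j$. We compute the polynomial $E=T[x\dd x+L)-P_L$, which has at most $K$ terms.
\begin{itemize}
\item If $j=0$, we compare the stored characters directly.
\item If $j>0$, let $\ell=\ell_{j-1}$. Since $x$ is also an $\ell$-candidate, its block at level $j-1$ has a leader $y$, with $0\le x-y<\ell/2$. This leader has already been processed. It is still stored: the leaders revealed so far at level $j-1$ are at positions at most $x+L-\ell\le x+\ell$, hence at most two blocks further on. We obtain $\sk(G)$ from~\eqref{eq:G} and
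\[T[y\dd x+L)=z^{-y}\big(T[0\dd x+L)-T[0\dd y)\big)\]
using $O(1)$ operations on available sketches. By Lemmas~\ref{lem:division} and~\ref{lem:sketch}, we can recover $G$ and then find $E$ by long division. Each division step changes two terms of the dividend and produces one term of $E$, so the division takes $\Ot(k)$ time with a search tree.
\end{itemize}
We then compute and store the sketch of
\[T[0\dd x)=T[0\dd x+L)-z^x(P_L+E).\]
If $j=q$ and $\|E\|\le k$, we report the distance $\|E\|$ for the window starting at $x$. For all other windows, we report a distance greater than $k$.

\emph{Correctness.} The $\Ot(n)$ polynomials $G$ defined by~\eqref{eq:G} for the leaders depend only on $P$, $T$, and the tests. They do not depend on the primes of the sketch, so with high probability all of them are decodable. By induction over the leaders in order of processing, every $E$ and every stored sketch is then correct. In the unlikely event of failure, the algorithm stops rather than exceed the bounds below.

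\emph{Complexities.} The filters and the $O(\log m)$ sketches take $\Ot(k)$ space. Each character costs $\Ot(1)$ time, and each leader costs $\Ot(k)$ more. Blocks have length at least $k$, so a batch of $k$ consecutive characters reveals at most two leaders per level and costs $\Ot(k)$ in total. We buffer each batch and spread its processing over the arrival of the next one. This gives $\Ot(1)$ worst-case time per character and a delay of at most $2k$.
\end{proof}

\subsection{Aperiodic Pattern -- without Delay}\label{sec:nodelay}

The delay is removed by the usual device of treating a short tail separately~\cite{CS10,CKP19,GKKP20}.

\begin{lemma}\label{lem:aperiodic}
If $P$ has no $19k$-period $\rho\le k$, then the streaming $k$-mismatch problem can be solved in $\Ot(k)$ space and $\Ot(1)$ worst-case time per character, with high probability.
\end{lemma}
\begin{proof}
Since $1$ is not a $19k$-period, we have $m>19k$. A $2K$-period of the head $P_{m-3k}$ is a $19k$-period of $P$, because $2K+3k=19k$. Hence Lemma~\ref{lem:delay} applies to the head. We run it, and also store the last $3k$ characters of $P$ and of the current text.

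A $k$-occurrence of the head ending at position $i$ is reported, with its distance, by the time $T[i+2k]$ is processed. During the next $k$ arrivals, we compare $T[i+1\dd i+3k]$ with the tail of $P$ from left to right, three characters per arrival. Adding the two distances gives the answer when $T[i+3k]$ arrives. A window that does not begin with a $k$-occurrence of the head is at distance greater than $k$. By Observation~\ref{obs:period}(b), the $k$-occurrences of the head are more than $k$ apart, so only $O(1)$ comparisons are pending at any time.
\end{proof}

\section{Proof of Main Theorem}

In preprocessing, check whether $P$ has a $19k$-period $\rho\le k$. If it does, Lemma~\ref{lem:periodic} gives all the bounds of Theorem~\ref{thm:main}. If it does not, Lemma~\ref{lem:aperiodic} gives $\Ot(k)\le\Ot(s)$ space, $\Ot(1)$ worst-case time per character, and therefore $\Ot(n)$ total time, with all answers correct with high probability.\qed

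\end{document}
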